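\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\mm}{\mathfrak m}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{quest}[thm]{\bf Question}
\theoremstyle{definition}
\newtheorem{notn}[thm]{\bf Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Fiber products and eventual Tor-vanishing]{Fiber products and eventual Tor-vanishing for powers of the maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\mm,k)$ be a noetherian local ring, and $R^!$ the subalgebra of $\Ext_R(k,k)$ generated in degree one. \c{S}ega asked whether $\Ext_R(k,k)$ must equal $R^!$ once it is a finitely generated $R^!$-module. For standard graded algebras, this is true by a theorem of Avramov and Peeva. We prove that the answer is positive for all local rings with residue field $k$ if and only if $\chara k=2$. In the other characteristics, we determine all the possible degrees of a finite minimal set of module generators. \c{S}ega also asked, for each $n\ge 1$, whether the maps $\Tor^R_i(k,\mm^{n+1})\to \Tor^R_i(k,\mm^n)$ vanish for all $i$ once they vanish for large $i$. We give a negative answer for every $n$. For $n\ge 2$, the counterexamples are complete intersections, and they exist over every field. For $n=1$, they are iterated fiber products, whose cohomology is computed with the help of large homomorphisms.
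\end{abstract}

\maketitle

\section{Introduction}
This paper is about the extent to which the tail of the minimal free resolution of a residue field controls its beginning. A model result, conjectured by Avramov and Eisenbud \cite{AE} and proved by Avramov and Peeva \cite{AP}, says that a standard graded algebra is Koszul as soon as its residue field has finite regularity. Local versions of this theorem were proposed by Herzog and Iyengar \cite{HI} and by \c{S}ega \cite{Se}. We settle the two versions proposed by \c{S}ega.

Let $(R,\mm,k)$ be a commutative noetherian local ring. For $n\ge 1$ and $i\ge 0$, consider the natural map
\[
\nu^n_i: \Tor^R_i(k,R/\mm^{n+1})\longrightarrow \Tor^R_i(k,R/\mm^n).
\]
Following Nguyen and Vu \cite{NV}, we call a map $\phi$ of $R$-modules {\it Tor-vanishing} if $\Tor^R_i(k,\phi)$ is zero for every $i$. Thus $\nu^n_i=0$ for all $i>0$ precisely when the inclusion $\mm^{n+1}\to \mm^n$ is Tor-vanishing. By \cite[Theorem 2.2]{Se}, this happens for all $n$ if and only if the associated graded ring of $R$ is Koszul. Let $E_R=\Ext_R(k,k)$ be the Yoneda algebra of $R$, and $R^!$ its subalgebra generated by $E_R^1$.

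\begin{quest}[\c{S}ega {\cite[Question 2]{Se}}]
\label{quest_nu}
Fix $n\ge 1$, and suppose that $\nu^n_i=0$ for all $i\gg 0$. Is $\nu^n_i=0$ for all $i>0$?
\end{quest}

\begin{quest}[\c{S}ega {\cite[Question 3]{Se}}]
\label{quest_Ext}
Suppose that $E_R$ is a finitely generated right $R^!$-module. Is $E_R=R^!$?
\end{quest}

Question \ref{quest_Ext} is equivalent to the case $n=1$ of Question \ref{quest_nu}. \c{S}ega answered it positively for standard graded algebras (using \cite{AP}), for complete intersections, and when the module generators have degree at most $2$ \cite[Section 5]{Se}. She answered Question \ref{quest_nu} positively when $\mm^{n+2}=0$ \cite[Section 7]{Se}. We know of no later progress on either question. Both are refinements of the question of Herzog and Iyengar \cite[1.14]{HI} on the linearity defect of $k$, which involves all $n$ simultaneously; for work on that question, see \cite{AM,KN,Se}. We do not address it here.

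It turns out that the answer to Question \ref{quest_Ext} depends on the characteristic.

\begin{thm}[Theorem \ref{thm_rank_two}]
\label{thm_main1}
Let $k$ be a field with $\chara k\neq 2$, and $d\ge 3$ an odd integer. Then there are a local $k$-algebra $R$, essentially of finite type and with residue field $k$, and an element $\xi\in E^d_R$, such that $E_R$ is a free right $R^!$-module with basis $1,\xi$. In particular, $\nu^1_d\neq 0$, while $\nu^1_i=0$ for all other $i>0$.
\end{thm}

The case $d=3$ shows that \c{S}ega's result on generators of degree at most $2$ is optimal; equations for this ring are listed in Remark \ref{rem_equations}. More generally, if $\chara k\neq 2$, the polynomials that occur as $\sum_i \rank(\nu^1_i)t^i$ are exactly the products of factors $1+t^d$ with $d\ge 3$ odd (Corollary \ref{cor_classification}).

\begin{thm}[Theorem \ref{thm_char2}]
\label{thm_main2}
Let $(R,\mm,k)$ be a noetherian local ring with $\chara k=2$. If $E_R$ is a finitely generated right $R^!$-module, then $E_R=R^!$.
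\end{thm}

Here $R$ need not contain a field. For the higher powers of $\mm$, neither the characteristic nor the complete intersection property is of any help.

\begin{thm}[Theorem \ref{thm_higher}]
\label{thm_main3}
For every field $k$ and every $n\ge 2$, there is a local complete intersection with residue field $k$ such that $\nu^n_2\neq 0$, while $\nu^n_i=0$ for all $i\ge 3$.
\end{thm}

One step in our proof of Theorem \ref{thm_main1} resembles an argument in \cite{NV}. Nguyen and Vu filter a power of a fiber product of ideals so that the successive quotients are tensor products. Tor-vanishing then breaks the long exact sequences of the filtration into short ones, and exact formulas follow. We use a similar filtration on the cobar construction of a fiber product $A\times_C B$. Our hypothesis is equivalent to the Tor-vanishing of $\mm_C\to C$, over $A$ and over $B$; in Levin's terminology \cite{Lv}, the maps $A\to C$ and $B\to C$ are {\it large}. The outcome is that $E_{A\times_CB}$ is an amalgamated product. This allows us to impose relations on a Yoneda algebra by gluing.

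We start with a ring $D$ such that $E_D$ has an indecomposable element of degree $d$ which becomes decomposable over a Koszul ring mapping onto $D$. Over $D\otimes_kD\otimes_kD$, there are three anticommuting copies of this element. By gluing, we make them equal up to sign modulo $R^!$, and we do so in such a way that each new generator anticommutes with one of the copies. This keeps $E_R$ finite over $R^!$. The use of three commuting copies has a precedent in Stallings' group \cite{St}.

Section \ref{sect_background} collects the facts that we quote. The Yoneda algebra of a fiber product is described in Section \ref{sect_fiber}, and that of the ring $D$ in Section \ref{sect_block}. Theorems \ref{thm_main1}, \ref{thm_main2} and \ref{thm_main3} are proved in Sections \ref{sect_finite}, \ref{sect_char2} and \ref{sect_higher}, in this order. The last two sections do not depend on the gluing construction.

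\section{Background}
\label{sect_background}

Our reference for dg algebras, divided powers and homotopy Lie algebras is \cite{Av}. A {\it graded ring} means a commutative, finitely generated, $\mathbb N$-graded algebra $R$ over a field $k$ with $R_0=k$; we do not require it to be generated by $R_1$. Maps of graded rings preserve the grading. We write $\mm_R$ for the graded maximal ideal. Neither $E_R$ nor the maps $\nu^n_i$ change upon localizing at $\mm_R$, so statements about local rings apply to graded rings. The degree of an element of $E_R$ is its cohomological degree, and $P_R(t)=\sum_i \dim_k(E^i_R)t^i$. Unadorned tensor products are taken over $k$.

\subsection{The maps $\nu^1_i$}
For a local ring $(R,\mm,k)$, put $\nu_R(t)=\sum_{i\ge 0}\rank(\nu^1_i)t^i$.

\begin{lem}[Roos \cite{Ro}, \c{S}ega {\cite[2.3 and Remark 5.1]{Se}}]
\label{lem_nu1}
Let $F$ be the minimal free resolution of $k$, and $E=E_R$.
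\begin{enumerate}[\quad \rm(i)]
\item The series $\nu_R(t)$ is the Hilbert series of $E/EE^1=E\otimes_{R^!}k$. Hence $E$ is a finitely generated right $R^!$-module if and only if $\nu_R(t)$ is a polynomial, and $E=R^!$ if and only if $\nu_R(t)=1$.
\item One has $\nu^1_i\neq 0$ if and only if some $\gamma\in F_i\setminus \mm F_i$ satisfies $\partial\gamma\in \mm^2F$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The sequence $0\to \mm/\mm^2\to R/\mm^2\to k\to 0$ gives an exact sequence
\[
E^{i-1}\otimes E^1\cong \Ext^{i-1}_R(\mm/\mm^2,k)\longrightarrow E^i\longrightarrow \Ext^i_R(R/\mm^2,k).
\]
The first map is the Yoneda product up to sign, and the second is the $k$-dual of $\nu^1_i$. The remaining assertions follow from the graded Nakayama lemma.

(ii) The map $\nu^1_i$ is $H_i(F/\mm^2F)\to H_i(F/\mm F)=F_i/\mm F_i$.
\end{proof}

\subsection{Yoneda algebras}
The following facts are due to Gulliksen, Schoeller, Milnor--Moore, Andr\'e and Sj\"odin; see \cite[Sections 6.3, 10.1 and 10.2]{Av}. The last one is a form of the Poincar\'e--Birkhoff--Witt theorem.

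\begin{lem}
\label{lem_Lie}
Let $(R,\mm,k)$ be a noetherian local ring.
\begin{enumerate}[\quad \rm(i)]
\item The minimal free resolution $F$ of $k$ can be given the structure of a graded-commutative dg $R$-algebra, in which elements of odd degree have square zero, and elements $a$ of positive even degree have divided powers $a^{(j)}$ satisfying $\partial(a^{(j)})=\partial(a)a^{(j-1)}$.
\item The algebra $E_R=H(\Hom_R(F,F))$ is the universal enveloping algebra of a graded Lie algebra $\pi(R)=\bigoplus_{i\ge 1}\pi^i(R)$, which is functorial for surjections of local rings. Each homogeneous element of $\pi(R)$ is represented by an $R$-linear derivation $\theta$ of $F$ that commutes with $\partial$ in the graded sense and satisfies $\theta(a^{(j)})=\theta(a)a^{(j-1)}$.
\item Let $L\subseteq \pi(R)$ be a graded Lie subalgebra, $U\subseteq E_R$ the associative subalgebra that it generates, and $c_i=\dim_k \pi^i(R)/L^i$. Then $E_R$ is a free $U$-module on either side. It has a homogeneous basis containing $1$, with generating series
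\begin{equation}
\label{eq_PBW}
\prod_{i \text{ odd}}(1+t^i)^{c_i}\prod_{i\text{ even}}(1-t^i)^{-c_i}.
\end{equation}
\end{enumerate}
\end{lem}

Let $R$ be a graded ring. Its {\it cobar construction} $\Omega R$ is the tensor algebra on the graded dual $\mm_R^\vee$, placed in cohomological degree $1$, with the differential dual to the multiplication of $\mm_R$. There is a natural isomorphism of algebras $H(\Omega R)\cong E_R$; see \cite[Chapter 1]{PP}.

For graded rings $R$ and $S$, the K\"unneth isomorphism identifies $E_{R\otimes S}$ with the graded tensor product $E_R\otimes E_S$. In particular, the multiplication $R\otimes R\to R$ induces an algebra map $\Delta:E_R\to E_R\otimes E_R$, natural in $R$. An element $a$ is {\it primitive} if $\Delta(a)=a\otimes 1+1\otimes a$. Elements of degree $1$ are primitive, and so is the graded commutator $[a,b]$ of two primitive elements.

\subsection{Large homomorphisms}
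A surjection $A\to C$ of local or graded rings is {\it large} if the induced map $E_C\to E_A$ is injective. Surjections that admit a section are large, as are composites and tensor products of large maps.

\begin{lem}[Levin {\cite[Theorem 1.1]{Lv}}]
\label{lem_large}
A surjection $A\to C$ is large if and only if $\Tor^A(k,C)\to \Tor^A(k,k)$ is injective, that is, if and only if the map of $A$-modules $\mm_C\to C$ is Tor-vanishing. In this case,
\[
P_A(t)=P_C(t)\sum_i \dim_k\Tor^A_i(k,C)\,t^i.
\]
\end{lem}

For example, let $u\in \mm_A\setminus \mm_A^2$ be a regular element. Then $\Tor^A_i(k,A/(u))$ is $k$ for $i=0,1$ and zero otherwise, and the generator in degree $1$ maps to the class of $u$ in $\Tor_1^A(k,k)=\mm_A/\mm_A^2$. So $A\to A/(u)$ is large, and $P_A(t)=(1+t)P_{A/(u)}(t)$.

\section{Fiber products}
\label{sect_fiber}

We write $\sqcup$ for the pushout of associative graded $k$-algebras. Statements like the next one are classical, and we do not claim it as new: see \cite{Le} for loop space homology, \cite{DK,Lv2} for related results on local rings, and \cite{Mo} for the case $C=k$. We give a proof by a filtration resembling that of \cite[Sections 4 and 5]{NV}.

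\begin{prop}
\label{prop_amalgam}
Let $A\to C$ and $B\to C$ be large maps of graded rings, and $R=A\times_CB$. Then $R\to A$ is large, and the natural map $E_A\sqcup_{E_C}E_B\to E_R$ is an isomorphism.
\end{prop}
\begin{proof}
The ring $R$ maps onto $A$ and $B$, and the kernel of $R\to A$ is isomorphic to an ideal of $B$. So $\mm_R$ is finitely generated, and $R$ is a graded ring.

\medskip\noindent
\textsf{Step 1}: We filter $\Omega R$. Dualizing $0\to \mm_R\to \mm_A\oplus \mm_B\to \mm_C\to 0$, we find a homogeneous basis of $\mm_R^\vee$ which is a disjoint union $W_C\cup W_A\cup W_B$, such that $W_C$, $W_C\cup W_A$ and $W_C\cup W_B$ are bases of $\mm_C^\vee$, $\mm_A^\vee$ and $\mm_B^\vee$. The words in these letters form a basis of $\Omega R$. Given a word, erase its letters from $W_C$. The maximal runs of letters from $W_A$, or from $W_B$, in what remains are called the {\it blocks} of the word.

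Let $G_s$ be the span of the words with at most $s$ blocks. Then $G_0=\Omega C$, and for $s\ge 1$,
\[
G_s=(\Omega A\cdot\Omega B\cdot \Omega A\cdots)+(\Omega B\cdot\Omega A\cdot\Omega B\cdots),
\]
with $s$ factors in each product. Hence the $G_s$ are subcomplexes, and their union is $\Omega R$. Put $M_A=\Omega A/\Omega C$ and $M_B=\Omega B/\Omega C$. Multiplication induces a map of complexes
\begin{equation}
\label{eq_quotients}
(M_A\otimes_{\Omega C}M_B\otimes_{\Omega C}\cdots)\oplus (M_B\otimes_{\Omega C}M_A\otimes_{\Omega C}\cdots)\longrightarrow G_s/G_{s-1},
\end{equation}
again with $s$ factors. As a graded right $\Omega C$-module, $M_A$ is free on the words of $\Omega A$ that end with a letter of $W_A$, and similarly for $M_B$. A word with exactly $s$ blocks factors uniquely as $w_1\cdots w_sc$, where $w_i$ ends with the last letter of the $i$th block, and $c$ is a word in $W_C$. Therefore \eqref{eq_quotients} is bijective.

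\medskip\noindent
\textsf{Step 2}: We compute $H(G_s/G_{s-1})$. The differential of a basis word $w$ of $M_A$ involves only basis words of smaller internal degree, and longer basis words of the same internal degree. Each internal degree contains finitely many words, so $M_A$ is a semifree right dg $\Omega C$-module.

Since $A\to C$ is large, $H(M_A)=\overline E_A:=E_A/E_C$. By Lemma \ref{lem_Lie}(iii), this is a free right $E_C$-module. Choose cycles of $\Omega A$ representing a basis, and let $Z$ be their $k$-span. Then $Z\otimes\Omega C\to M_A$ is a quasi-isomorphism of semifree dg modules, hence a homotopy equivalence. So for every left dg $\Omega C$-module $N$, the natural map
\[
\overline E_A\otimes_{E_C}H(N)\longrightarrow H(M_A\otimes_{\Omega C}N)
\]
is bijective. The same is true for $B$. Applying this repeatedly to \eqref{eq_quotients}, we get
\[
H(G_s/G_{s-1})\cong T_s:=(\overline E_A\otimes_{E_C}\overline E_B\otimes_{E_C}\cdots)\oplus(\overline E_B\otimes_{E_C}\overline E_A\otimes_{E_C}\cdots).
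\]

\medskip\noindent
\textsf{Step 3}: The space $T_s$ is spanned by classes of products of cycles of $\Omega A$ and $\Omega B$. Such products are cycles of $G_s$. Thus the connecting maps vanish, and we have exact sequences
\[
0\to H(G_{s-1})\to H(G_s)\to T_s\to 0.
\]
In particular, $E_R$ is the increasing union of the subspaces $H(G_s)$. The map $E_A\to H(G_1)$ is injective, because it is injective on $E_C=H(G_0)$ and induces the inclusion $\overline E_A\to T_1$. Hence $R\to A$ is large.

Let $\Pi=E_A\sqcup_{E_C}E_B$. Let $\Pi_0$ be the image of $E_C$, and $\Pi_s$ the sum of the two alternating products of $s$ factors $E_A,E_B$. The map $\Pi\to E_R$ sends $\Pi_s$ to $H(G_s)$, and it is bijective from $\Pi_0$ to $H(G_0)$. For $s\ge 1$, multiplication gives a surjection $T_s\to \Pi_s/\Pi_{s-1}$. Its composite with $\Pi_s/\Pi_{s-1}\to H(G_s)/H(G_{s-1})=T_s$ is the identity, so the latter map is bijective. By induction, $\Pi_s\cong H(G_s)$ for all $s$, and therefore $\Pi\cong E_R$.
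\end{proof}

\begin{cor}
\label{cor_gluing}
For $1\le j\le m$, let $f_j:A\to C_j$ and $g_j:A_j\to C_j$ be large maps of graded rings. Put
\[
R=\{(a,a_1,\ldots,a_m)\in A\times A_1\times\cdots\times A_m: f_j(a)=g_j(a_j)\text{ for all } j\}.
\]
\begin{enumerate}[\quad \rm(i)]
\item The algebra $E_R$ is generated by the images of $E_A,E_{A_1},\ldots,E_{A_m}$.
\item Suppose given maps from $E_A,E_{A_1},\ldots,E_{A_m}$ to an associative graded $k$-algebra, such that for each $j$ the two induced maps on $E_{C_j}$ agree. Then they extend to $E_R$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $R_0=A$ and $R_j=R_{j-1}\times_{C_j}A_j$, so that $R=R_m$. If $R_{j-1}\to A$ is large, then so is $R_{j-1}\to C_j$. Proposition \ref{prop_amalgam} then shows that $R_j\to A$ is large and that $E_{R_j}=E_{R_{j-1}}\sqcup_{E_{C_j}}E_{A_j}$. Both assertions follow by induction.
\end{proof}

\section{A monomial ring}
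\label{sect_block}

The pieces that we are going to glue are built from the following two rings. In this section $k$ is any field.

\begin{notn}
\label{notn_BD}
Let $r\ge 1$ and $[r]=\{1,\ldots,r\}$. Put
\begin{align*}
B&=k[z,x_1,\ldots,x_r,y_1,\ldots,y_r]/(zy_1,\ldots,zy_r),\\
D&=k[z,x_1,\ldots,x_r]/(zx_1^2,\ldots,zx_r^2),
\end{align*}
where $z$ and the $x_i$ have degree $1$, and the $y_i$ have degree $2$. Let $B\to D$ be the surjection that fixes $z$ and the $x_i$, and sends $y_i$ to $x_i^2$. Let $\zeta,\chi_i,\tau_i$ be the basis of $E^1_B$ dual to $z,x_i,y_i$. For $\sigma=\{i_1<\cdots<i_s\}\subseteq [r]$, put
\[
\tau_\sigma=\tau_{i_1}\cdots\tau_{i_s},\qquad \xi_\sigma=[\tau_{i_1},[\ldots,[\tau_{i_s},\zeta]\ldots]]\in \pi^{s+1}(B).
\]
In particular, $\tau_\emptyset=1$ and $\xi_\emptyset=\zeta$.
\end{notn}

\begin{lem}
\label{lem_block}
In the setting of Notation \ref{notn_BD}, the following hold.
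\begin{enumerate}[\quad \rm(i)]
\item The algebra $E_B$ is generated in degree $1$, and $B\to D$ is large.
\item The subalgebra $E_D\subseteq E_B$ is generated by the $\chi_i$ and the $\xi_\sigma$, where $i\in [r]$ and $\sigma\subseteq [r]$. These elements are primitive in $E_D$.
\item The element $\xi_{[r]}$ does not belong to $E_D^{>0}E_D^{>0}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $B=k[x_1,\ldots,x_r]\otimes\bigl(k[z]\times_kk[y_1,\ldots,y_r]\bigr)$. The Yoneda algebra of a polynomial ring is an exterior algebra, so Proposition \ref{prop_amalgam} gives
\begin{equation}
\label{eq_EB}
E_B=\Lambda(\chi_1,\ldots,\chi_r)\otimes\bigl(\Lambda(\zeta)\sqcup_k\Lambda(\tau_1,\ldots,\tau_r)\bigr).
\end{equation}
The kernel of $B\to D$ is generated by the elements $x_i^2-y_i$. They form a regular sequence, being monic polynomials in distinct free variables, and they are linearly independent modulo $\mm_B^2$. By the example after Lemma \ref{lem_large}, the map $B\to D$ is large and
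\begin{equation}
\label{eq_PB}
P_B(t)=(1+t)^rP_D(t).
\end{equation}

(ii) The space $E^1_D$ is spanned by $\zeta$ and the $\chi_i$, so it has codimension $r$ in $E^1_B$. Comparing \eqref{eq_PB} with \eqref{eq_PBW}, we see that $\pi^i(D)=\pi^i(B)$ for $i\ge 2$. Hence the subalgebra $N$ generated by the $\chi_i$ and the $\xi_\sigma$ is contained in $E_D$. These generators are primitive in $E_B$. They are primitive in $E_D$ too, since $E_D\otimes E_D\to E_B\otimes E_B$ is injective.

By \eqref{eq_EB}, the derivations $[\tau_i,-]$ anticommute, have square zero and kill every $\chi_j$. So $[\tau_i,\xi_\sigma]$ is either zero or $\pm\xi_{\sigma\cup\{i\}}$, and $[\tau_i,N]\subseteq N$. It follows that $\sum_\sigma N\tau_\sigma$ is stable under left multiplication by $E_B^1$, and thus equals $E_B$. In other words, the map
\[
\bigoplus_{\sigma\subseteq [r]}E_D\longrightarrow E_B,\qquad (a_\sigma)\mapsto \sum_\sigma a_\sigma\tau_\sigma,
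\]
is already surjective on $\bigoplus_\sigma N$. By \eqref{eq_PB}, it is bijective. Therefore $N=E_D$.

(iii) The algebra \eqref{eq_EB} has a second grading, in which $\zeta$ and the $\chi_i$ have weight $1$, and the $\tau_i$ have weight $0$. All the generators in (ii) have weight $1$, so $E_D^{>0}E_D^{>0}$ lives in weights at least $2$. It remains to see that $\xi_{[r]}\neq 0$. We have $\xi_{[r]}=\sum_{\sigma}\pm\tau_\sigma\zeta\tau_{[r]\setminus\sigma}$, and the summands are linearly independent in the free product $\Lambda(\zeta)\sqcup_k\Lambda(\tau_1,\ldots,\tau_r)$.
\end{proof}

\section{Yoneda algebras of finite rank}
\label{sect_finite}

We now carry out the gluing.

\begin{notn}
\label{notn_R}
Let $d\ge 3$ be odd, and use Notation \ref{notn_BD} with $r=d-1$. Put $A=D\otimes D\otimes D$, and let $\varepsilon:D\to k$ be the augmentation. For $1\le j\le r+2$, define rings $B_j,D_j$ and maps $f_j:A\to D_j\otimes D$ by the following table.
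\[
\begin{array}{c|c|c|c}
 j& B_j & D_j & f_j(a\otimes b\otimes c)\\ \hline
1,\ldots,r & B/(x_j,y_j) & D/(x_j) & \varepsilon(b)\,\overline a\otimes c\\
r+1 & B & D & ab\otimes c\\
r+2 & B & D & bc\otimes a
\end{array}
\]
Let $g_j:B_j\otimes D\to D_j\otimes D$ be induced by $B\to D$. Let $R$ be the graded ring attached to the maps $f_j,g_j$ as in Corollary \ref{cor_gluing}.
\end{notn}

For $j\le r$, the map $B_j\to D_j$ is that of Notation \ref{notn_BD} for the index set $[r]\setminus\{j\}$. Thus every $g_j$ is large by Lemma \ref{lem_block}(i). Every $f_j$ is large because it has a section. Hence Corollary \ref{cor_gluing} applies to $R$. Theorem \ref{thm_main1} follows from the next result by localizing at $\mm_R$.

\begin{thm}
\label{thm_rank_two}
Let $R$ be as in Notation \ref{notn_R}, and assume that $\chara k\neq 2$. Then $E_R$ is a free right $R^!$-module with basis $1,\xi$ for some $\xi\in E_R^d$. In particular, $\nu_R(t)=1+t^d$.
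\end{thm}
\begin{proof}
Write $E=E_R$ and $U=R^!$. Let $\iota_1,\iota_2,\iota_3$ be the inclusions of the three factors of $E_A=E_D\otimes E_D\otimes E_D$. We use the same symbols for their composites with $E_A\to E$. Put
\[
\xi_l=\iota_l(\xi_{[r]})\quad (l=1,2,3),\qquad \xi=\xi_1.
\]

The map $E_{D_j}\otimes E_D\to E_A$ induced by $f_j$ has the following description.
\begin{enumerate}[\quad \rm(a)]
\item On the second factor, it is $\iota_3$ if $j\le r+1$, and $\iota_1$ if $j=r+2$.
\item On the first factor, it sends a primitive element $a$ to $\iota_1(a)+\iota_2(a)$ if $j=r+1$, and to $\iota_2(a)+\iota_3(a)$ if $j=r+2$.
\item If $j\le r$ and $\sigma\subseteq [r]\setminus\{j\}$, it sends the element $\xi_\sigma$ of $E_{D_j}$ to $\iota_1(\xi_\sigma)$.
\end{enumerate}
For (c), note that $E_{D_j}\to E_D$ is the restriction of $E_{B_j}\to E_B$, which preserves $\zeta$ and the $\tau_i$ with $i\neq j$.

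\medskip\noindent
\textsf{Step 1}: We show that $E$ is generated as an algebra by $U$ and $\xi$, and that
\begin{equation}
\label{eq_congruence}
\xi_1\equiv-\xi_2\equiv\xi_3 \quad\text{modulo the subspace } U.
\end{equation}
Each $E_{B_j}$ is generated in degree $1$, so its image in $E$ lies in $U$. The same is then true for $E_{D_j}$. By (b), for every $\sigma\subseteq [r]$,
\[
\iota_1(\xi_\sigma)+\iota_2(\xi_\sigma)\in U,\qquad \iota_2(\xi_\sigma)+\iota_3(\xi_\sigma)\in U.
\]
For $\sigma=[r]$, this is \eqref{eq_congruence}. For $\sigma\neq [r]$, (c) gives $\iota_1(\xi_\sigma)\in U$, and therefore $\iota_l(\xi_\sigma)\in U$ for all $l$. The claim now follows from Corollary \ref{cor_gluing}(i), Lemma \ref{lem_block}(ii) and (a).

\medskip\noindent
\textsf{Step 2}: We show that $V=U+\xi U$ is all of $E$. By Corollary \ref{cor_gluing}(i) and (a), the space $E^1$ is spanned by the spaces $\iota_l(E_D^1)$ and the images of the spaces $E^1_{B_j}$. Since $d$ is odd, an element of $\iota_l(E_D^1)$ anticommutes with $\xi_{l'}$ whenever $l'\neq l$. An element of $E^1_{B_j}$ anticommutes with $1\otimes \xi_{[r]}$ in $E_{B_j}\otimes E_D$, so by (a) its image anticommutes with $\xi_3$ or with $\xi_1$.

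Thus $E^1$ is spanned by elements $e$, each of which anticommutes with some $\xi_l$. Given such an $e$, use \eqref{eq_congruence} to write $\xi=\pm\xi_l+u$ with $u\in U$. Then
\[
e\xi+\xi e=eu+ue\in U.
\]
It follows that $E^1V\subseteq V$, and hence $UV\subseteq V$.

Next, write $\xi_2=u'-\xi$ with $u'\in U$. As $\xi_1$ and $\xi_2$ anticommute,
\[
2\xi^2=\xi u'+u'\xi\in V.
\]
Since $2$ is invertible in $k$, we get $\xi V\subseteq V$. By Step 1, $V$ is a left ideal of $E$. It contains $1$, so $V=E$.

\medskip\noindent
\textsf{Step 3}: We show that $\xi\notin EE^1$. Let $\Lambda=k[\epsilon]/(\epsilon^2)$, with $\epsilon$ of degree $d$. By Lemma \ref{lem_block}(iii), for each $l\in\{1,2,3\}$ there is a map of graded algebras $\eta_l:E_D\to\Lambda$ with $\eta_l(\xi_{[r]})=(-1)^{l-1}\epsilon$. Since $\epsilon^2=0$, these combine into an algebra map $\eta:E_A\to\Lambda$ with $\eta\iota_l=\eta_l$.

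The composite $E_{D_j}\to E_A\to\Lambda$ vanishes in positive degrees. Indeed, it kills all the generators of degree less than $d$. By Lemma \ref{lem_block}(ii), there are no other generators if $j\le r$. If $j>r$, the only other generator is $\xi_{[r]}$, which is killed by (b) and the choice of signs.

Now define $E_{B_j}\otimes E_D\to\Lambda$ to be the augmentation on the first factor, and on the second factor to be $\eta_3$ if $j\le r+1$, and $\eta_1$ if $j=r+2$. By (a) and the previous paragraph, this map agrees with $\eta$ on $E_{D_j}\otimes E_D$. Corollary \ref{cor_gluing}(ii) yields a map of graded algebras $E\to\Lambda$ with $\xi\mapsto\epsilon$. It kills $E^1$, so $\xi\notin EE^1$.

\medskip
By Steps 2 and 3, the classes of $1$ and $\xi$ form a basis of $E/EE^1$. By Lemma \ref{lem_Lie}(iii), applied to the Lie subalgebra generated by $\pi^1(R)=E^1$, the $U$-module $E$ is free. Hence $1,\xi$ is a basis of $E$, and $\nu_R(t)=1+t^d$ by Lemma \ref{lem_nu1}.
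\end{proof}

The examples above account for all the possible degrees of generators.

\begin{cor}
\label{cor_classification}
Let $k$ be a field with $\chara k\neq 2$. For a polynomial $p(t)$, the following are equivalent:
\begin{enumerate}[\quad \rm(i)]
\item $p(t)=\nu_R(t)$ for some noetherian local ring $R$ with residue field $k$;
\item $p(t)=(1+t^{d_1})\cdots(1+t^{d_s})$ for some $s\ge 0$ and odd integers $d_j\ge 3$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) $\Longrightarrow$ (ii): Apply Lemma \ref{lem_Lie}(iii) to the Lie subalgebra generated by $\pi^1(R)$. By Lemma \ref{lem_nu1}, the series $\nu_R(t)$ has the form \eqref{eq_PBW} with $c_1=0$. All factors of \eqref{eq_PBW} have non-negative coefficients. So if the product is a polynomial, then $c_i=0$ for all even $i$ and all large $i$.

(ii) $\Longrightarrow$ (i): For graded rings $R$ and $S$, the K\"unneth isomorphism and Lemma \ref{lem_nu1} give $\nu_{R\otimes S}(t)=\nu_R(t)\nu_S(t)$. Take the tensor product of the rings of Theorem \ref{thm_rank_two} for $d=d_1,\ldots,d_s$, and localize.
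\end{proof}

\begin{rem}
\label{rem_equations}
For $d=3$, the ring $R$ has $15$ generators: $z_l,a_l,b_l$ of degree $1$, where $l=1,2,3$, and $u,v,u',v',p,q$ of degree $2$. Its defining ideal is generated by
\begin{gather*}
z_1(a_1^2+u+p),\qquad z_2(a_2^2+u+u'),\qquad z_3(a_3^2+u'),\\
z_1(b_1^2+v+q),\qquad z_2(b_2^2+v+v'),\qquad z_3(b_3^2+v'),
\end{gather*}
together with the four products of ideals
\begin{gather*}
(q)(a_1,z_2,a_2,b_2,u,v,u',v',p),\qquad (p)(b_1,z_2,a_2,b_2,u,v,u',v',q),\\
(u,v)(z_1-z_2,a_1-a_2,b_1-b_2,u',v',p,q),\\
(u',v')(z_2-z_3,a_2-a_3,b_2-b_3,u,v,p,q).
\end{gather*}
To see this, let $R'$ be the ring so presented, and write the four products as $I_jJ_j$, where $1\le j\le 4$. Then $R'/\sum_jI_j=A$ and $R'/J_j=B_j\otimes D$, which gives a map $R'\to R$. In $R'/J_j$, the generators of $I_j$ become a regular sequence generating $\ker g_j$. The ideal $I_j\subseteq R'$ is killed by $J_j$, and its generators satisfy the Koszul relations, so it maps isomorphically onto $\ker g_j$. It maps to zero in the other components. As the kernel of $R\to A$ is $\bigoplus_j\ker g_j$, we conclude that $R'\cong R$.
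\end{rem}

\section{Characteristic two}
\label{sect_char2}

The proof of Theorem \ref{thm_rank_two} divides by $2$ once, in order to control $\xi^2$. This cannot be avoided. \c{S}ega used divided powers to show that $\nu^1_2\neq 0$ forces $\nu^1_{2j}\neq 0$ for all $j$ \cite[Proposition 4.1]{Se}. We extend her argument with a substitute for the divided square of an element of odd degree. Such squares in characteristic $2$ go back to Cartan \cite{Ca}.

\begin{thm}
\label{thm_char2}
Let $(R,\mm,k)$ be a noetherian local ring with $\chara k=2$ and $E_R\neq R^!$. Let $d$ be the least positive integer with $\nu^1_d\neq 0$. Then $\nu^1_{2dj}\neq 0$ for all $j\ge 1$. In particular, $E_R$ is not a finitely generated right $R^!$-module.
\end{thm}
\begin{proof}
By Lemma \ref{lem_nu1}(i), the integer $d$ exists and is at least $2$. Let $F$ be as in Lemma \ref{lem_Lie}(i), and choose $\gamma\in F_d\setminus \mm F_d$ with $\partial\gamma\in \mm^2F$.

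\medskip\noindent
\textsf{Step 1}: There is a derivation $\theta$ as in Lemma \ref{lem_Lie}(ii), of homological degree $-d$, with $\theta(\gamma)=1$. Indeed, some element of $E^d_R=\Hom_R(F_d,k)$ does not vanish on $\gamma$. As $E_R$ is generated by $\pi(R)$, some composite $\theta_1\cdots\theta_s$ of such derivations, each of negative degree, takes $\gamma$ to a unit of $F_0=R$. Then $\theta_s(\gamma)\notin \mm F$, while $\partial\theta_s(\gamma)=\pm\theta_s(\partial\gamma)\in \mm^2F$. By Lemma \ref{lem_nu1}(ii) and the minimality of $d$, the element $\theta_s(\gamma)$ has degree $0$. So it is a unit, and we can rescale $\theta_s$ to get $\theta$.

\medskip\noindent
\textsf{Step 2}: There are an element $\delta$ of even degree, equal to $d$ or $2d$, and an $R$-linear map $\psi:F\to F$, such that
\begin{equation}
\label{eq_delta}
\partial\delta\in \mm^2F,\qquad \psi(\delta)\in R\setminus\mm,\qquad \psi(\delta^{(j)})=\psi(\delta)\delta^{(j-1)}\quad\text{for all } j\ge 1.
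\end{equation}
If $d$ is even, take $\delta=\gamma$ and $\psi=\theta$.

Let $d$ be odd. Then $b=\partial\gamma$ is a cycle of positive even degree that lies in $\mm^2F$. So is $b^{(2)}$, by the rules $(a+a')^{(2)}=a^{(2)}+aa'+a'^{(2)}$ and $(xa)^{(2)}=x^2a^{(2)}$ for $x\in R$. Since $2\in \mm$, there is $\omega\in F_1$ with $\partial\omega=2$. Put
\[
c=\gamma b-\omega b^{(2)}\in \mm^2F_{2d-1}.
\]
We have $\partial c=b^2-2b^{(2)}=0$, so $c=\partial\delta$ for some $\delta\in F_{2d}$.

For degree reasons, $\theta$ kills $b$ and $\omega$. It therefore kills $b^{(2)}$, and $\theta(c)=b$. As $\theta$ has odd degree,
\[
\partial(\theta(\delta)+\gamma)=-\theta(c)+b=0.
\]
Cycles of positive degree lie in $\mm F$. Applying $\theta$, we get $\theta^2(\delta)+1\in \mm$, so $\theta^2(\delta)$ is a unit. Finally, $\theta(\delta)$ has odd degree, hence square zero. So for $j\ge 2$,
\[
\theta^2(\delta^{(j)})=\theta\bigl(\theta(\delta)\delta^{(j-1)}\bigr)=\theta^2(\delta)\delta^{(j-1)}-\theta(\delta)^2\delta^{(j-2)}=\theta^2(\delta)\delta^{(j-1)}.
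\]
Thus \eqref{eq_delta} holds with $\psi=\theta^2$.

\medskip\noindent
\textsf{Step 3}: By \eqref{eq_delta}, the element $\psi^j(\delta^{(j)})=\psi(\delta)^j$ is a unit, so $\delta^{(j)}\notin \mm F$. On the other hand, $\partial(\delta^{(j)})=\partial(\delta)\delta^{(j-1)}\in \mm^2F$. By Lemma \ref{lem_nu1}(ii), we have $\nu^1_i\neq 0$ whenever $i$ is a multiple of the degree of $\delta$. The last assertion follows from Lemma \ref{lem_nu1}(i).
\end{proof}

\section{Higher powers of the maximal ideal}
\label{sect_higher}

It remains to answer Question \ref{quest_nu} for $n\ge 2$. We use Tate's resolution \cite[Theorem 4]{Ta}. Let $f_j=\sum_i a_{ij}x_i$ be a regular sequence in $k[x_1,\ldots,x_e]$, with all $a_{ij}\in (x_1,\ldots,x_e)$, and let $R$ be the local ring at the origin that it defines. Then $k$ is resolved by the dg algebra obtained from $R$ by adjoining exterior variables $X_i$ of degree $1$ and divided power variables $T_j$ of degree $2$, with $\partial X_i=x_i$ and $\partial T_j=\sum_ia_{ij}X_i$. In the homogeneous case, there is no need to localize.

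\begin{prop}
\label{prop_annihilator}
Let $S$ be a standard graded complete intersection defined by quadrics, $h\in S_2$, and $n\ge 2$. Assume that $\aaa=(0:_Sh)$ satisfies:
\begin{enumerate}[\quad \rm(i)]
\item $\aaa_p=0$ for $p<n-1$, and $\aaa_{n-1}$ is spanned by one element $g\neq 0$;
\item $g\ell\neq 0$ for every non-zero $\ell\in S_1$.
\end{enumerate}
Let $R$ be the localization of $S[v]/(h+v^{n+2})$ at the ideal generated by $S_1$ and the new variable $v$. Then $R$ is a complete intersection, $\nu^n_2$ has rank one, and $\nu^n_i=0$ for all other $i>0$.
\end{prop}
\begin{proof}
The element $h+v^{n+2}$ is monic in $v$, so $R$ is a complete intersection. Conditions (i) and (ii) pass from $S$ to $S[v]$. From now on we write $S$ for the latter ring, say $S=k[x_1,\ldots,x_e]/(q_1,\ldots,q_c)$ with $x_e=v$. Lift $h$ to a quadric $q_0$, and write $q_j=\sum_ia_{ij}x_i$ for $0\le j\le c$, with linear forms $a_{ij}$. Put $A=S/(h)$, and
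\[
\Gamma=k\langle X_1,\ldots,X_e,T_0,\ldots,T_c\rangle.
\]
Let $K=A\otimes\Gamma$ be the dg algebra with $\partial X_i=x_i$ and $\partial T_j=\sum_ia_{ij}X_i$. We give $\Gamma_i$ the internal degree $i$. For a graded $A$-module $M$, the differential of $M\otimes_AK$ maps $M_p\otimes\Gamma_i$ to $M_{p+1}\otimes\Gamma_{i-1}$. Denote by $H_{i,p}(M)$ the homology at $M_p\otimes\Gamma_i$.

\medskip\noindent
\textsf{Step 1}: We claim that
\begin{equation}
\label{eq_rank}
\rank\nu^n_i=\sum_{p=0}^{n-1}\dim_kH_{i,p}(A).
\end{equation}
Tate's resolution $F=R\otimes\Gamma$ is given by the same formulas as $K$, except that $\partial T_0$ has the extra term $v^{n+1}X_e$. Since $R/\mm^{n+1}=A/A_{\ge n+1}$, we have $F/\mm^{n+1}F=K/A_{\ge n+1}K$. Thus $\nu^n_i$ is the map
\[
H_i(K/A_{\ge n+1}K)\longrightarrow H_i(K/A_{\ge n}K).
\]
Both sides decompose according to $p$. For $p\le n-1$, the summand of the source is $H_{i,p}(A)$. It maps injectively, because the two complexes have the same boundaries in $A_p\otimes\Gamma_i$. For $p\ge n$, the summand of the target is zero. This proves \eqref{eq_rank}.

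\medskip\noindent
\textsf{Step 2}: We claim that
\begin{equation}
\label{eq_shift}
H_{i,p}(A)\cong H_{i-2,p}(\aaa)\quad\text{for all $i\ge 1$ and all $p$}.
\end{equation}
Let $G=S\langle X_1,\ldots,X_e,T_1,\ldots,T_c\rangle$ be Tate's resolution of $k$ over $S$. Adjoin an exterior variable $Y$ of homological degree $1$ and internal degree $2$, and then $T_0$, to form
\[
L=G\langle Y,T_0\rangle,\qquad \partial Y=h,\qquad \partial T_0=Y':=\sum_ia_{i0}X_i-Y.
\]
Using $Y'$ as a variable in place of $Y$, we see that $L$ is the tensor product of $G$ with the complex $k\langle Y',T_0\rangle$, whose homology is $k$. Hence $H(L)=k$.

As an $S$-module, $L=(S\oplus SY)\otimes\Gamma$. Consider the subcomplexes
\[
L''=\aaa Y\otimes\Gamma\ \subseteq\ L'=(hS\oplus SY)\otimes\Gamma.
\]
We have $L/L'=K$. Since $h\aaa=0$ and $Y^2=0$, the complex $L''$ is $\aaa\otimes_AK$, shifted by $1$ in homological degree and by $2$ in internal degree. Filter $L'/L''$ by the degree in $\Gamma$. The successive quotients are direct sums of shifted copies of the exact complex
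\[
0\to (S/\aaa)Y\to hS\to 0,
\]
so $L'/L''$ is exact. As $H(L)=k$ maps isomorphically onto $H_0(K)$, we obtain
\[
H_i(K)\cong H_{i-1}(L')\cong H_{i-1}(L'')\quad\text{for } i\ge 1.
\]
Taking the components of internal degree $i+p$ gives \eqref{eq_shift}.

\medskip\noindent
\textsf{Step 3}: Let $i\ge 1$. By \eqref{eq_shift} and (i), we have $H_{i,p}(A)=0$ for $p<n-1$. As $n\ge 2$, this includes $p=0$. Hence $\partial:\Gamma_j\to A_1\otimes\Gamma_{j-1}$ is injective for all $j\ge 1$.

Again by \eqref{eq_shift} and (i), the space $H_{i,n-1}(A)$ is isomorphic to the kernel of the composite
\[
\Gamma_{i-2}\xrightarrow{\ \partial\ }A_1\otimes\Gamma_{i-3}\xrightarrow{\ g\ }\aaa_n\otimes\Gamma_{i-3}.
\]
The second map is injective by (ii), since $A_1=S_1$. So the kernel is $k$ for $i=2$, and zero otherwise. Now apply \eqref{eq_rank}.
\end{proof}

To produce such a pair $(S,h)$, we use the entries of the product of a generic alternating $4\times 4$ matrix and a generic vector, which appear in the work of Huneke and Ulrich \cite{HU}.

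\begin{notn}
\label{notn_Q}
Let $Q$ be the quotient of the standard graded polynomial ring in the ten variables $w,a_i,b_i,c_i$, where $i=1,2,3$, by the quadrics
\[
q_1=wc_1-a_2b_3+a_3b_2,\quad q_2=wc_2-a_3b_1+a_1b_3,\quad q_3=wc_3-a_1b_2+a_2b_1.
\]
Put $f=a_1c_1+a_2c_2+a_3c_3$. Let $\pp$ be the kernel of the map
\[
Q\to k[a_1,a_2,a_3,c_1,c_2,c_3,\lambda]
\]
that fixes $a_i$ and $c_i$, sends $w$ to $0$, and sends $b_i$ to $\lambda a_i$. It is a homogeneous prime ideal.
\end{notn}

\begin{lem}
\label{lem_quadrics}
In the setting of Notation \ref{notn_Q}, the following hold:
\begin{enumerate}[\quad \rm(i)]
\item $q_1,q_2,q_3$ is a regular sequence, and $wf=0$ in $Q$;
\item $\pp_1=kw$, and $f\notin\pp$;
\item $w\ell\neq 0$ for every non-zero $\ell\in Q_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take a lexicographic order whose three largest variables are $c_1>a_3>a_1$. The initial monomials $wc_1$, $a_3b_1$, $a_1b_2$ are pairwise coprime, which gives the first assertion. The second follows from the identity $a_1q_1+a_2q_2+a_3q_3=wf$.

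(ii) The nine monomials $a_i,\lambda a_i,c_i$ are linearly independent, and $f$ maps to itself.

(iii) Suppose that $w\ell$ is a $k$-linear combination of $q_1,q_2,q_3$. These quadrics remain linearly independent after setting $w=0$, so the combination is trivial and $\ell=0$.
\end{proof}

\begin{thm}
\label{thm_higher}
For every field $k$ and every $n\ge 2$, there is a local complete intersection of codimension $3n-2$ with residue field $k$, for which $\nu^n_2$ has rank one and $\nu^n_i=0$ for all other $i>0$.
\end{thm}
\begin{proof}
Let $S=Q^{\otimes(n-1)}$, a complete intersection defined by $3(n-1)$ quadrics. Write $w_j,f_j$ for the copies of $w,f$ in the $j$th factor, and put
\[
h=f_1+\cdots+f_{n-1},\qquad g=w_1\cdots w_{n-1},\qquad \aaa=(0:_Sh).
\]
It suffices to check the two conditions of Proposition \ref{prop_annihilator}.

By Lemma \ref{lem_quadrics}(i), we have $g\in\aaa$. Fix $j$, and let $S'$ be the quotient of $S$ in which the $j$th factor is replaced by $Q/\pp$. Since $f$ is regular on the domain $Q/\pp$, the element $f_j$ is regular on $S'$. Grade $S'$ by the degree in the $j$th factor. Then $f_j$ is the top component of $h$, so $h$ is regular on $S'$ as well. Hence $\aaa$ maps to zero in $S'$. As $j$ is arbitrary,
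\[
\aaa\subseteq\bigcap_{j=1}^{n-1}Q^{\otimes(j-1)}\otimes\pp\otimes Q^{\otimes(n-1-j)}=\pp^{\otimes(n-1)}.
\]
By Lemma \ref{lem_quadrics}(ii), the right-hand side vanishes in degrees less than $n-1$, and is spanned by $g$ in degree $n-1$. This is condition (i).

Let $\ell=\ell_1+\cdots+\ell_{n-1}$ be a non-zero linear form, with $\ell_j$ in the $j$th factor. The elements $g\ell_j$ have distinct multidegrees. By Lemma \ref{lem_quadrics}(iii), we have $g\ell_j\neq 0$ whenever $\ell_j\neq 0$. Thus $g\ell\neq 0$, which is condition (ii).
\end{proof}

The rings of Theorem \ref{thm_higher} are defined by equations that are not all homogeneous. Since Question \ref{quest_nu} has a positive answer for standard graded algebras when $n=1$, we are left with

\begin{quest}
Does Question \ref{quest_nu} have a positive answer for standard graded algebras when $n\ge 2$?
\end{quest}

\end{document}
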